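\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FP}{\mathrm{FP}}

\title[Incoherence of thick triangle complexes]{Incoherence of thick triangle complexes and hyperbolic Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite triangle complex with links of girth at least 7 has incoherent fundamental group, provided that its thickness is large and roughly uniform. This confirms the conjectural relation between coherence and the second $L^2$-Betti number for a large class of hyperbolic groups, many of which have property (T).
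\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{coherent} if each of its finitely generated subgroups is finitely presented. Fundamental groups of 3-manifolds \cite{Sco73}, free-by-cyclic groups \cite{FH99} and one-relator groups \cite{JZL25} all have this property, whereas Rips \cite{Rip82} showed that small cancellation groups need not. In dimension two, incoherence is expected to be forced by an excess of 2-cells. The following prediction grew out of work of Gromov and Wise; see \cite[Section~21]{Wis20}, \cite[Section~7]{JZL25} and \cite[Conjecture~1.1]{FSP26}.

\begin{conj}\label{conj}
A group $G$ of geometric dimension two with $b_2^{(2)}(G)>0$ is incoherent. In particular, a finite aspherical, non-contractible 2-complex with positive Euler characteristic has incoherent fundamental group.
\end{conj}

Fisher--S\'anchez-Peralta \cite{FSP26} recently proved the conjecture for virtually RFRS groups, and hence, by Agol's theorem \cite{Ago13}, for cubulated hyperbolic groups. Their argument uses maps from finite index subgroups onto $\mathbb{Z}$. It therefore does not apply to infinite groups with property (T), which arise in abundance from thick triangle complexes by the spectral criterion of \.Zuk \cite{Zuk96} and Ballmann--\'Swi\k{a}tkowski \cite{BS97}. In this paper we treat such complexes.

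A \emph{triangle complex} is a combinatorial 2-complex whose 2-cells are triangles. The \emph{thickness} of an edge is the number of sides of triangles attached to it. A triangle complex is negatively curved when its vertex links have girth at least 7; this is the $C(3)$--$T(7)$ condition.

\begin{thmx}\label{main}
There is a constant $C$ with the following property. Let $K$ be a finite connected triangle complex with $n_1$ edges, $n_2>0$ triangles and maximal thickness $\Lambda$, whose links have girth at least 7. If
\[ n_2\geq C\Lambda^{9/10}n_1, \]
then $\pi_1(K)$ is incoherent. In particular, this holds if all edges have the same thickness $k\geq(3C)^{10}$.
\end{thmx}

No symmetry of the links is assumed. We deduce Theorem~\ref{main} from a statement which allows torsion, as well as some links of girth 6.

\begin{thmx}\label{general}
There is a constant $D_0$ with the following property. Let $G$ act properly and cocompactly on a simply connected simplicial 2-complex $X$ satisfying one of the following conditions.
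\begin{enumerate}
\item[(i)] Every link has girth at least 7.
\item[(ii)] There is a $G$-invariant set of vertices $\A$ meeting each triangle exactly once. The links of vertices in $\A$ have girth at least 6, and all other links have girth at least 7.
\end{enumerate}
Suppose that for some $D\geq D_0$, every edge of $X$ has thickness at most $D^{10/9}$, and that there is a non-empty $G$-invariant union of triangles $X_0$ in which every edge has thickness at least $D$.

Then $G$ contains the fundamental group of a compact connected square complex which has links of girth at least 6 and more squares than edges. Consequently, $G$ has a finitely generated subgroup which is not of type $\FP_2(\Q)$.
\end{thmx}

Recall that a \emph{$k$-fold generalised triangle group} is the fundamental group of a triangle of finite groups with trivial face group and cyclic edge groups of order $k$ \cite{LMW19,CCKW22}.

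\begin{corx}\label{cor}
For $k\geq D_0$, the following hyperbolic groups are incoherent, and hence not locally quasiconvex.
\begin{enumerate}
\item The $k$-fold generalised triangle groups whose three links have girths at least 6, 8 and 8.
\item The uniform lattices of Fuchsian buildings of constant thickness $k$ whose chambers are triangles with angles at most $\pi/3$, $\pi/4$ and $\pi/4$.
\item The groups acting properly and cocompactly on simply connected triangle complexes whose links are $k$-regular of girth at least 7.
\end{enumerate}
\end{corx}

For large $k$, the first family contains Kazhdan groups of Lubotzky--Manning--Wilton \cite{LMW19}, and the third contains those built in \cite{BS97} from Ramanujan graphs of girth at least 7. For an explicit example, the Kac--Moody--Steinberg group
\begin{align*}
\langle a,b,c\mid{}& a^p,\ b^p,\ c^p,\ [a,b,a],\ [a,b,b],\ [c,b,c],\ [c,b,b,c],\ [c,b,b,b],\\
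&[c,a,c],\ [c,a,a,c],\ [c,a,a,a]\rangle
\end{align*}
is hyperbolic and has property (T) for every prime $p\geq7$ \cite[Theorem~1.3]{CCKW22}. It belongs to the first family with $k=p$, so it is incoherent for all large $p$. Incoherent hyperbolic Kazhdan groups can be made to order by a Rips construction \cite{OW07}, but to our knowledge the coherence of the Kazhdan groups in Corollary~\ref{cor} was undecided.

Although $G$ may act on no CAT(0) cube complex without a fixed point, we find inside it a cubulated subgroup to which \cite{FSP26} applies. The square complex is assembled from local pieces whose multiplicities solve a linear system, as in work of Calegari--Walker \cite{CW15} and Wilton \cite{Wil18} on surface subgroups. Its walls are matched up in finite covers, following Haglund--Wise \cite{HW12} and Agol \cite{Ago13}; compare also Woodhouse's graphs with fins \cite{Woo21}. The main difficulty is to find pieces which are dense enough to give positive Euler characteristic, sparse enough to give injectivity, and able to match along every edge. We choose them at random, by selecting a small set of vertices in a link and then collecting tripods whose leaves lie in this set. A similar device appears in work of K\"uhn--Osthus \cite{KO04}.

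We do not prove Conjecture~\ref{conj} in full, even for negatively curved triangle complexes, where it predicts that $n_2\geq n_1$ is enough. Our constants are very large, and the method needs an upper bound on the thickness.

\begin{question}
Does Theorem~\ref{main} remain true without the factor $\Lambda^{9/10}$?
\end{question}

\section{Background}

\subsection{Square complexes and coherence}

We use the following theorem of Fisher--S\'anchez-Peralta.

\begin{thm}[{\cite[Theorem~1.2]{FSP26}}]\label{FSP}
Let $H$ be a virtually RFRS group with $\mathrm{cd}_{\Q}(H)\leq2$. Every finitely generated subgroup of $H$ is of type $\FP_2(\Q)$ if and only if $b_2^{(2)}(H)=0$.
\end{thm}

\begin{lemma}\label{squares}
Let $Y$ be a compact connected square complex with links of girth at least 6 and with more squares than edges. Then $\pi_1(Y)$ has a finitely generated subgroup which is not of type $\FP_2(\Q)$.
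\end{lemma}

\begin{proof}
The complex $Y$ is non-positively curved, and it becomes locally CAT$(-1)$ if we use regular hyperbolic squares with angles $\pi/3$. Thus $Y$ is aspherical and $H=\pi_1(Y)$ is cubulated and hyperbolic. So $H$ is virtually special \cite{Ago13}, and hence virtually RFRS \cite{HW08,Ago08}. Since $\chi(Y)\geq2$ and $b_0^{(2)}(H)\leq1$, we have $b_2^{(2)}(H)>0$. Now apply Theorem~\ref{FSP}.
\end{proof}

\subsection{Covers of graphs}

The next result is a consequence of Wise's Malnormal Special Quotient Theorem \cite{Wis21}. It is the case of free groups in \cite[Theorem~1.4]{She23}.

\begin{thm}\label{command}
Let $H_1,\dots,H_k$ be a malnormal family of finitely generated subgroups of a finitely generated free group $\Pi$. There are finite index subgroups $\dot H_i\leq H_i$ such that, for any finite index normal subgroups $M_i\trianglelefteq H_i$ with $M_i\leq\dot H_i$, some finite index normal subgroup $M\trianglelefteq\Pi$ satisfies $M\cap H_i=M_i$ for all $i$.
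\end{thm}

In the following lemma the graphs need not be connected.

\begin{lemma}\label{covers}
Let $E\to\Gamma$ be an immersion of finite graphs such that the complement of the diagonal in $E\times_\Gamma E$ is a forest. Let $E\to W\times\{0,1\}$ be a covering of constant degree. Then there are finite covers $\Gamma'\to\Gamma$, of constant degree, and $W'\to W$, such that $E\times_\Gamma\Gamma'$ and $W'\times\{0,1\}$ are isomorphic as covers of $W\times\{0,1\}$.
\end{lemma}

\begin{proof}
The components $E_i$ of $E$ mapping to a given component of $\Gamma$ define a malnormal family of subgroups $H_i=\pi_1(E_i)$, by the hypothesis on the fibre product \cite{Sta83}. Let $\dot H_i$ be given by Theorem~\ref{command}. For each component $B$ of $W$, choose a finite regular cover $B'\to B$ such that $\pi_1(B')$ lies in the image of $\dot H_i$ whenever $E_i$ covers $B\times\{0\}$ or $B\times\{1\}$. Let $M_i\trianglelefteq H_i$ be the subgroup corresponding to $\pi_1(B')$.

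Theorem~\ref{command} gives a finite regular cover of each component of $\Gamma$. Taking disjoint copies of these, we obtain a cover $\Gamma'\to\Gamma$ of constant degree. Every component of $E\times_\Gamma\Gamma'$ over $B\times\{j\}$ is isomorphic to $B'$ as a cover of $B$. Since $E\times_\Gamma\Gamma'\to W\times\{0,1\}$ has constant degree, the number of these components is the same for $j=0$ and $j=1$.
\end{proof}

\subsection{Free actions}

As $G$ need not be virtually torsion-free, we will work equivariantly.

\begin{lemma}\label{free}
Let $\Omega$ be a $G$-set with finitely many orbits and finite stabilisers.
\begin{enumerate}
\item Let $m\colon\Omega\to\mathbb{Z}_{\geq0}$ be $G$-invariant, with $m(t)$ divisible by $|G_t|$ for all $t$. Then some free $G$-set with finitely many orbits maps equivariantly to $\Omega$ with fibres of size $m(t)$.
\item Two free $G$-sets over $\Omega$ with the same finite fibre sizes are equivariantly isomorphic over $\Omega$.
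\end{enumerate}
\end{lemma}

\begin{proof}
A free $G$-set over the orbit $Gt$ is a disjoint union of copies of $G\to Gt$, and each copy contributes $|G_t|$ points to every fibre.
\end{proof}

\section{An embedding criterion}

From now on, $G$ and $X$ are as in Theorem~\ref{general}. In case (i), we let $\A$ be the set of all vertices. In both cases every link has girth at least 6, and if one vertex of a triangle lies in $\A$ then the links of the other two have girth at least 7. We identify the vertices of the link $L_x$ of a vertex $x$ with the neighbours of $x$.

\begin{defn}
A subgraph is \emph{$\ell$-convex} if it contains every embedded path of length at most $\ell$ which joins two of its vertices.
\end{defn}

A map to $X$ whose links have 2-convex images is a local isometry for the equilateral metric. We will only be able to arrange this at some of the vertices, and the next proposition shows that this suffices.

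\begin{prop}\label{embedding}
Let $\phi\colon Z\to X$ be a combinatorial map from a connected triangle complex. Suppose that each vertex $z$ of $Z$ has a type $\ell(z)\in\{1,2\}$, and that:
\begin{enumerate}
\item vertices of type 1 map into $\A$, and no two of them are adjacent;
\item $\phi$ embeds the link of $z$ as an $\ell(z)$-convex subgraph of $L_{\phi(z)}$.
\end{enumerate}
Then $\phi$ is injective on vertices and $Z$ is simply connected.
\end{prop}

\begin{proof}
The second conclusion follows by applying the first to the universal cover of $Z$. Suppose that the first fails. Let $\gamma=(z_0,\dots,z_n)$ be a shortest edge path with $z_0\neq z_n$ and $\phi(z_0)=\phi(z_n)$. Since $\phi$ is locally injective and $X$ is simplicial, $n\geq3$. By minimality, $\phi(\gamma)$ is an embedded cycle.

Among all such paths of length $n$, and all van Kampen diagrams $\Delta$ for their images, choose a pair with $\Delta$ of least area. Then $\Delta$ is a reduced disc, so its links immerse in those of $X$. In particular, its interior vertices have degree at least 6. Hence $\Delta$ is CAT(0) for the equilateral metric, and so it is simplicial. We denote its boundary vertices by $z_0,\dots,z_{n-1}$ as well.

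For $0<k<n$, the vertex $z_k$ lies in more than $\ell(z_k)$ triangles of $\Delta$. Indeed, otherwise these triangles lift to $Z$ by (2). If there is one triangle, we can push $\gamma$ across it and obtain a shorter path. If there are two, we can push $\gamma$ across both and obtain a path of length $n$ with a smaller diagram.

Choose $0\leq i<j\leq n-1$ with $j-i\geq2$ such that $z_i$ and $z_j$ are joined by an edge of $\Delta$, and with $j-i$ minimal. The pair $(0,n-1)$ shows that this is possible. Let $\Delta'$ be the subdisc bounded by this edge and the path $z_i,\dots,z_j$. No interior edge of $\Delta'$ has both endpoints on $\partial\Delta'$. Write $t(z)$ for the number of triangles of $\Delta'$ containing $z$, so that $t(z_k)>\ell(z_k)$ for $i<k<j$.

Call $z_k$ \emph{sharp} if $i<k<j$ and $t(z_k)=2$. A sharp vertex has type 1 and is adjacent to exactly one interior vertex of $\Delta'$. For an interior vertex $u$, let $m(u)$ be the number of its sharp neighbours. If $m(u)\geq1$, then the image of $u$ lies in a triangle with a vertex of $\A$, and so $\deg(u)\geq7$.

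Suppose that two sharp vertices are joined by an arc of length $s\leq3$ in the link of $u$. The neighbours of a sharp vertex in this link are its neighbours on $\partial\Delta'$. Hence all the vertices of the arc lie on $\partial\Delta'$, and therefore so do its edges. By (1) we have $s\geq2$, and the inner vertices of the arc have type 2. They lie in exactly two triangles of $\Delta'$, so they belong to $\{z_i,z_j\}$. Each of $z_i$ and $z_j$ has at most one sharp neighbour along $\partial\Delta'$. Thus $s=3$ and the middle edge of the arc is $z_iz_j$. This edge lies in a single triangle of $\Delta'$, so there is at most one such arc in all of $\Delta'$.

It follows that $\deg(u)\geq4m(u)$ whenever $m(u)\geq2$, except for at most one vertex $u$, at which $\deg(u)\geq4m(u)-1$. Hence $6-\deg(u)+m(u)\leq0$ for every interior vertex, with at most one exception, where the value is at most 1. The combinatorial Gauss--Bonnet formula now gives
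\begin{align*}
6&=\sum_{z\in\partial\Delta'}(3-t(z))+\sum_{u\notin\partial\Delta'}(6-\deg(u))\\
&\leq4+\sum_{u\notin\partial\Delta'}\bigl(6-\deg(u)+m(u)\bigr)\leq5,
\end{align*}
where the term 4 bounds the contribution of $z_i$ and $z_j$. This is a contradiction.
\end{proof}

\section{Square complexes of positive Euler characteristic}

In this section we prove Theorem~\ref{general}. We first construct a graph $W$ which will be covered by the walls of our square complex. We then describe the possible vertex links, find multiplicities for them which match along the edges, and glue.

Write $d(xy)$ for the thickness in $X_0$ of an edge $xy$ of $X_0$, and $L^0_x\subseteq L_x$ for the link of $x$ in $X_0$. The valences in $L^0_x$ are at least $D$, and those in $L_x$ are at most $D^{10/9}$. All constants implicit in the notation $O(\cdot)$ are absolute.

\subsection{Walls}

A \emph{rhombus} is a tuple of vertices $\rho=(a,b,a',b')$ such that $a,a'\in\A$ are distinct, and $abb'$ and $a'bb'$ are triangles of $X_0$. Its \emph{opposite} is the rhombus $\rho^*=(a',b',a,b)$. Note that each triangle $abb'$ of $X_0$ with $a\in\A$ extends to exactly $d(bb')-1$ rhombi $(a,b,a',b')$.

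A \emph{book} with \emph{spine} $(a,b')$ is a triple $\beta=(\rho_1,\rho_2,\rho_3)$ of rhombi $\rho_i=(a,b_i,a_i,b')$, with $b_1,b_2,b_3$ distinct. Its weight is
\[ w(\beta)=\frac{1}{3(d(ab')-1)(d(ab')-2)}\prod_{i=1}^3\frac{1}{d(b_ib')-1}. \]
Given $i$ and a rhombus $\rho=(a,b,a',b')$, the books with $\rho_i=\rho$ have total weight $1/(3(d(bb')-1))$.

Fix an integer $N\geq10^6D^{10}$ such that each $Nw(\beta)/2$ is an integer divisible by $|G_\beta|$. By Lemma~\ref{free}, there is a free $G$-set with $Nw(\beta)/2$ elements over each book $\beta$. Let $V_0$ and $V_1$ be two copies of it. Give each $v\in V_j$ three half-edges, labelled by the three rhombi of its book. For each $j$, the rhombus $\rho$ labels exactly $N/(2(d(bb')-1))$ half-edges of $V_j$, and so does $\rho^*$. Using Lemma~\ref{free} again, we pair the half-edges of $V_0$ labelled $\rho$ with the half-edges of $V_1$ labelled $\rho^*$, equivariantly. The result is a 3-regular bipartite graph $W$ on which $G$ acts freely and cocompactly.

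We define an equivariant map $W\times[0,1]\to X_0$. If $v\in V_j$ has spine $(a,b')$, then we send $(v,j)$ to $a$ and give it \emph{type 1}, and we send $(v,1-j)$ to $b'$ and give it \emph{type 2}. The square over an edge of $W$ has corners of alternating types, lying over the four vertices of its rhombus. We cut this square along the diagonal joining its corners of type 2, and map it onto the two triangles of the rhombus.

Let $F=W\times\{0,1\}$. Each edge of $F$ has one end of each type. Let $y$ be a vertex of $F$ of type $\ell$ lying over $x$. Its link in the triangulated complex $W\times[0,1]$ is a tripod with legs of length $\ell$, and this tripod immerses in $L_x^0$. The girth of $L_x$ is at least $2\ell+3>3\ell$. Hence the image is an embedded tripod $T(y)$, which is $\ell$-convex in $L_x$. We call its leaves the \emph{feet} of $y$. They correspond to the three edges of $F$ at $y$: the edge with foot $h$ lies over $xh$.

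For an oriented edge $e=(a,b)$ of $X_0$ with $a\in\A$, let $F_e$ be the set of edges of $F$ whose ends of types 1 and 2 lie over $a$ and $b$, respectively. Each rhombus $(a,b,a',b')$ accounts for $N/(d(bb')-1)$ elements of $F_e$. The choice of weights thus has the following consequences.
\begin{enumerate}
\item[(W1)] We have $|F_e|=Nd(e)$.
\item[(W2)] Each oriented edge of $L^0_x$ is traversed, in the direction away from the centre, by at most $2N$ tripods of a given type. Hence each vertex of $L_x$ lies in at most $4ND^{10/9}$ tripods of that type.
\item[(W3)] Choose $f\in F_e$ uniformly at random. Let $y$ be its end of type $\ell$, let $x$ be the image of $y$, and let $h$ be the other endpoint of $e$. Then $T(y)$ is distributed as follows. Starting from $h$, take $\ell$ steps of the non-backtracking random walk in $L^0_x$ to reach the centre. Choose two further distinct edges at the centre uniformly. If $\ell=2$, extend each of them by one more random non-backtracking step.
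\end{enumerate}

\begin{lemma}\label{spread}
Let $T$ be the random tripod in (W3).
\begin{enumerate}
\item For every vertex $u\neq h$ of $L_x$, the probability that $u$ is within distance $\ell$ of $T-h$ in the graph $L_x-h$ is at most $6/(D-2)$.
\item Let $h,h',h''$ be distinct. The probability that $h'$ is a foot of $T$ is at most $2(D-2)^{-\ell-1}$. The probability that both $h'$ and $h''$ are feet is at most $2(D-2)^{-2\ell-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $3\ell$ vertices of $T-h$ are chosen one at a time, each uniformly from among at least $D-2$ neighbours of an earlier vertex.

For (1), let $B$ be the ball of radius $\ell$ about $u$ in $L_x-h$. A vertex outside $B$ has at most one neighbour in $B$, since otherwise $L_x$ would contain a cycle of length at most $2\ell+2$. So each step has probability at most $1/(D-2)$ of being the first to enter $B$.

For (2), note that two vertices of $L_x$ are joined by at most one non-backtracking path of length at most $\ell+1$. Hence, for a specified leg to end at $h'$, each of the last $\ell+1$ steps on the way from $h$ is forced. For the remaining leg to end at $h''$, each of its $\ell$ steps is forced. The factor 2 accounts for the choice of leg.
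\end{proof}

\subsection{Blocks and bundles}

Let $y,y'$ be distinct vertices of $F$ of the same type $\ell$, lying over the same vertex $x$. Let $I$ be the set of their common feet. We say that $y$ and $y'$ are \emph{compatible} if $|I|\leq1$ and the distance between $T(y)-I$ and $T(y')-I$ in $L_x-I$ is greater than $\ell$.

\begin{lemma}\label{convex}
The tripods of a set of pairwise compatible vertices of type $\ell$ meet only at common feet, and their union is $\ell$-convex in $L_x$.
\end{lemma}

\begin{proof}
The first claim is immediate. Consider an embedded path of length at most $\ell$ from $T(y)$ to $T(y')$. If its endpoints lie in a single tripod, then so does the path. Otherwise, by compatibility, it has length 2 and its middle vertex is a common foot. Each of its edges then lies in one of the two tripods.
\end{proof}

Two distinct edges in $F_e$ are \emph{compatible} if their ends of type 1 are compatible and their ends of type 2 are compatible. A tripod has at most six vertices besides a given foot, so Lemma~\ref{spread}(1) shows that
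\begin{equation}\label{rare}
\text{at most }\frac{72}{D-2}\,|F_e|\text{ elements of $F_e$ are not compatible with a given one.}
\end{equation}

\begin{defn}
A \emph{bundle} is a non-empty set of pairwise compatible edges in some $F_e$. Two distinct vertices of $F$ of the same type and with the same image \emph{clash} if they are not compatible, or if they have a common foot and the two corresponding edges are not compatible. A \emph{block} is a non-empty set of vertices of $F$ of the same type and with the same image, no two of which clash.
\end{defn}

Let $P$ be a block and $h$ a foot of one of its members. The edges of $F$ at members of $P$ with foot $h$ form a bundle. The bundles arising in this way are the \emph{bundles of $P$}. Conversely, the ends of type $\ell$ of a bundle $S$ form a block $P_\ell(S)$. One bundle of $P_\ell(S)$ is $S$, and all the others are singletons.

Only finitely many vertices of $F$ lie over each vertex of $X$. Hence $G$ acts on blocks and on bundles with finitely many orbits and finite stabilisers. A \emph{weighting} is a $G$-invariant function $\omega$ from the set of blocks to $\mathbb{R}_{\geq0}$. Given $\omega$, let $\mu_\ell(S)$ be the total weight of the blocks of type $\ell$ which have $S$ as a bundle. Let the \emph{mass} $m(y)$ be the total weight of the blocks containing $y$. If $y$ is the end of type $\ell$ of an edge $f$, then
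\begin{equation}\label{mass}
m(y)=\sum_{S\ni f}\mu_\ell(S).
\end{equation}

\subsection{The matching equations}

Our goal is a weighting for which $\mu_1=\mu_2$ and most bundles are large. The next proposition is the heart of the argument. It achieves this approximately, because the bundles of a suitable random block have almost the same distribution for the two types.

\begin{prop}\label{random}
If $D$ is large enough, then there is a weighting such that $m(y)\leq1$ for every vertex $y$ of $F$, and such that for every edge $f$ of $F$,
\[ \sum_{S\ni f,\ |S|\geq20}\min\{\mu_1(S),\mu_2(S)\}\geq\frac{49}{50}. \]
\end{prop}

\begin{proof}
Fix a vertex $x$ and a type $\ell$, and consider the vertices of $F$ of type $\ell$ over $x$. Set
\[ \lambda=D^{-\ell-7/5},\qquad \sigma(h)=\frac{\lambda\,d(xh)}{100}\quad\text{for }h\in L^0_x. \]
Select each vertex $h$ of $L^0_x$ with probability $\sigma(h)$. Mark each vertex $y$, with feet $h_1,h_2,h_3$ say, with probability $\lambda/(N\sigma(h_1)\sigma(h_2)\sigma(h_3))$. This number is at most 1 by the choice of $N$. All these choices are made independently. Call $y$ \emph{active} if it is marked and its three feet are selected; this happens with probability $\lambda/N$.

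Let $\mathbf{P}$ be the set of active vertices which clash with no other active vertex. It is empty or a block. For a block $P$ of type $\ell$ over $x$, define
\[ \omega(P)=\frac{N}{\lambda}\,\mathbb{P}(\mathbf{P}=P). \]
Letting $x$ and $\ell$ vary, we obtain a weighting with $m(y)\leq1$ for all $y$.

\medskip
\noindent\emph{Claim.} Let $S\subseteq F_e$ be a bundle with $|S|\leq200$, and put $\kappa=100/|F_e|$. Then for $\ell=1,2$,
\begin{equation}\label{lower}
\mu_\ell(S)\geq\bigl(1-O(D^{-1/15})\bigr)\,\kappa^{|S|-1}(1-\kappa)^{|F_e|-|S|}.
\end{equation}

Let $x$ be the image of the block $P=P_\ell(S)$, and let $h$ be the other endpoint of $e$. Let $\Phi$ be the set of feet of members of $P$, so that $|\Phi|\leq401$. By (W1), we have $\kappa=\lambda/(N\sigma(h))$. Any two members of $P$ have only the foot $h$ in common. Hence all of them are active with probability
\[ (\lambda/N)^{|S|}\sigma(h)^{1-|S|}=(\lambda/N)\,\kappa^{|S|-1}. \]
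We condition on this event. The remaining choices are still independent, and a vertex $y'\notin P$ is now active with probability
\[ p(y')=\frac{\lambda}{N}\prod_{z}\sigma(z)^{-1}, \]
where $z$ runs over the feet of $y'$ which lie in $\Phi$.

Let $\mathcal{Z}$ be the set of vertices $y'\notin P$ which have $h$ as a foot or clash with a member of $P$. If no element of $\mathcal{Z}$ is active, then $S$ is a bundle of $\mathbf{P}$. Being inactive is a decreasing event, so by Harris's inequality \cite{Har60} this has conditional probability at least $\prod_{y'\in\mathcal{Z}}(1-p(y'))$.

There are at most $|F_e|-|S|$ elements of $\mathcal{Z}$ whose only foot in $\Phi$ is $h$, and each of them has $p(y')=\kappa$. To prove the claim, it therefore suffices to show that the sum of $p(y')$ over all the other elements of $\mathcal{Z}$ is $O(D^{-1/15})$. We distinguish four cases.

\smallskip
\emph{No feet in $\Phi$.} Then $T(y')$ contains one of the $O(D^{10\ell/9})$ vertices within distance $\ell$ of the tripods of $P$. By (W2), these vertices $y'$ contribute
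\[ O\bigl(\lambda D^{10(\ell+1)/9}\bigr)=O(D^{-1/15}). \]

\emph{Exactly one foot $z$ in $\Phi$, with $z\neq h$.} Let $f'\in F_{e'}$ be the edge at $y'$ with foot $z$, so that $p(y')=100/|F_{e'}|$. Let $y_z$ be the member of $P$ with foot $z$. If $y'$ clashes with $y_z$, then $f'$ is not compatible with the edge at $y_z$ with foot $z$. By \eqref{rare}, this holds for a proportion $O(1/D)$ of $F_{e'}$.

Suppose instead that $y'$ clashes with some $y\in P\setminus\{y_z\}$. These two vertices have no common foot, so a path of length at most $\ell$ joins $T(y)$ to $T(y')$. The tree $T(y)\cup T(y_z)$ is $\ell$-convex, and in it $z$ has distance $2\ell$ from $T(y)$. So the path avoids $z$. By Lemma~\ref{spread}(1), this again holds for a proportion $O(1/D)$ of $F_{e'}$. The total contribution of this case is $O(1/D)$.

\smallskip
\emph{Exactly two feet $z,z'$ in $\Phi$.} By (W1) and Lemma~\ref{spread}(2), at most $2Nd(xz)(D-2)^{-\ell-1}$ vertices have both of these feet. Those with no third foot in $\Phi$ have $p(y')=10^4/(N\lambda\,d(xz)d(xz'))$. The total contribution is
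\[ O(\lambda^{-1}D^{-\ell-2})=O(D^{-3/5}). \]

\emph{Three feet $z,z',z''$ in $\Phi$.} There are at most $2Nd(xz)(D-2)^{-2\ell-1}$ vertices with these feet, and each has $p(y')=10^6/(N\lambda^2d(xz)d(xz')d(xz''))$. The total contribution is
\[ O(\lambda^{-2}D^{-2\ell-3})=O(D^{-1/5}). \]
This proves the claim.

\medskip
Now fix $f\in F_e$. Form a random set $\mathbf{S}\ni f$ by including every other element of $F_e$ independently with probability $\kappa$. For $S\ni f$, the quantity $\kappa^{|S|-1}(1-\kappa)^{|F_e|-|S|}$ in \eqref{lower} is the probability that $\mathbf{S}=S$. The random variable $|\mathbf{S}|$ has mean between 100 and 101, and variance at most 100. By Chebyshev's inequality, $20\leq|\mathbf{S}|\leq200$ with probability at least $63/64$. By \eqref{rare}, the expected number of incompatible pairs in $\mathbf{S}$ is $O(1/D)$, so $\mathbf{S}$ is a bundle with probability $1-O(1/D)$. Summing \eqref{lower}, we find that the sum in the statement is at least $63/64-O(D^{-1/15})$. This exceeds $49/50$ when $D$ is large.
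\end{proof}

Let $D_0\geq3$ be large enough for Proposition~\ref{random} to hold for all $D\geq D_0$. We now correct the error, using the blocks $P_\ell(S)$.

\begin{prop}\label{balanced}
There is an integer-valued weighting $\omega$, with $\omega(P)$ divisible by $|G_P|$ for every block $P$, and an integer $c>0$, such that:
\begin{enumerate}
\item $\mu_1(S)=\mu_2(S)$ for every bundle $S$, and we write $\mu(S)$ for this number;
\item $m(y)=c$ for every vertex $y$ of $F$;
\item $\sum_{S\ni f}\mu(S)/|S|<c/6$ for every edge $f$ of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the weighting from Proposition~\ref{random}. For each bundle $S$ with $|S|\geq2$ and each $\ell$ with $\mu_\ell(S)<\mu_{3-\ell}(S)$, add the difference to the weight of $P_\ell(S)$. After this, (1) holds for all bundles other than singletons.

By \eqref{mass} and Proposition~\ref{random}, the original weighting satisfies
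\[ \sum_{S\ni f}\max\{\mu_{3-\ell}(S)-\mu_\ell(S),0\}\leq\frac{1}{50} \]
for every $f$ and $\ell$. As $F$ is 3-regular, every mass is now at most $53/50$. Add weight to the singleton blocks $\{y\}$ so that every mass is equal to $c=53/50$. This affects only singleton bundles. Applying \eqref{mass} at the two ends of an edge $f$ shows that (1) now holds for $\{f\}$ as well.

The bundles containing $f$ have total $\mu$-weight $c$, and at least $49/50$ of it is carried by bundles of size at least 20. Hence
\[ \sum_{S\ni f}\frac{\mu(S)}{|S|}\leq\frac{4}{50}+\frac{1}{20}\cdot\frac{49}{50}=0.129<\frac{c}{6}. \]

Conditions (1)--(3) form a finite system of homogeneous linear equations and strict inequalities with rational coefficients. The unknowns are $c$ and the values of $\omega$ on the orbits of blocks. The system has a non-negative real solution, and therefore a non-negative rational one. A suitable multiple of the latter is as required.
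\end{proof}

\subsection{Gluing}

We can now build the square complex.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\omega$ be as in Proposition~\ref{balanced}. By Lemma~\ref{free}, there is a free $G$-set with $\omega(P)$ elements over each block $P$. Give each of these elements the type of $P$, and one half-edge for each bundle of $P$. Over a bundle $S$ there are $\mu(S)$ half-edges of each type. We pair those of type 1 with those of type 2 equivariantly. This produces a graph $\Gamma$, with a free cocompact action of $G$ and an equivariant map to $X$. Each vertex $v$ of $\Gamma$ is labelled by a block $P(v)$, and each edge $\varepsilon$ by a bundle $S(\varepsilon)$.

Let $E$ be the graph whose vertices are the pairs $(v,y)$ with $y\in P(v)$, and whose edges are the pairs $(\varepsilon,f)$ with $f\in S(\varepsilon)$. Incidence is defined coordinatewise. The projection $E\to F$ is a covering of constant degree $c$. The projection $E\to\Gamma$ is an immersion, since the three feet of a vertex are distinct. Two members of a block have at most one foot in common, so every vertex of $E\times_\Gamma E$ off the diagonal has valence at most one.

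Since $G$ acts freely, these properties pass to the finite quotient graphs. We apply Lemma~\ref{covers} to the quotients and pull back the result. This gives equivariant finite covers $\Gamma'\to\Gamma$ and $W'\to W$, the first of constant degree, and an equivariant isomorphism
\[ W'\times\{0,1\}\cong E':=E\times_\Gamma\Gamma' \]
of covers of $F$. Let $Z$ be obtained by attaching $W'\times[0,1]$ to $\Gamma'$ along the map $E'\to\Gamma'$. Then $Z$ is a square complex on which $G$ acts freely and cocompactly. Put $Y=G\backslash Z$.

\smallskip
\emph{Injectivity.} Triangulate the squares of $Z$ as before. The maps from $\Gamma'$ and $W'\times[0,1]$ to $X$ agree on $E'$, so they define a combinatorial map $Z\to X$. Consider a vertex of $Z$ of type $\ell$, labelled by a block $P$. Its link is the disjoint union of the tripods $T(y)$, for $y\in P$, with common feet identified. By Lemma~\ref{convex}, it embeds as an $\ell$-convex subgraph of the corresponding link of $X$. The vertices of type 1 map into $\A$, and no two of them are adjacent. By Proposition~\ref{embedding}, every component of $Z$ is simply connected. Hence the fundamental group of each component of $Y$ is isomorphic to the stabiliser in $G$ of a component of $Z$.

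\smallskip
\emph{Links.} In the square complex $Y$, the link of a vertex labelled by $P$ is the incidence graph between the members of $P$ and their feet. It is simple and bipartite. It has no 4-cycles, since two members share at most one foot. So its girth is at least 6.

\smallskip
\emph{Counting cells.} Let $n$ be the number of edges of the 3-regular graph $G\backslash E'$. Then $G\backslash W'$ has $n/2$ edges and $n/3$ vertices. So $Y$ has $n/2$ squares, and $n/3$ edges outside $G\backslash\Gamma'$.

An edge of $\Gamma'$ labelled by $S$ is the image of exactly $|S|$ edges of $E'$. Thus the number of edges of $G\backslash\Gamma'$ is the sum of $1/|S|$ over the edges of $G\backslash E'$, where $S$ is the label of the image edge. Among the edges of $E'$ over a given edge $f$ of $F$, the proportion with label $S\ni f$ is $\mu(S)/c$. By Proposition~\ref{balanced}(3), the graph $G\backslash\Gamma'$ has fewer than $n/6$ edges.

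It follows that $Y$ has more squares than edges, and so does one of its components. This component is the required square complex. The last assertion of the theorem follows from Lemma~\ref{squares}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C=D_0$ and put $D=n_2/n_1$. The hypothesis gives $D\geq D_0$ and $\Lambda\leq D^{10/9}$. Repeatedly delete from $K$ an edge whose current thickness is less than $D$, together with the triangles containing it. Fewer than $Dn_1=n_2$ triangles are deleted in total. So the process ends with a non-empty union of triangles $K_0$ in which every edge has thickness at least $D$.

The universal cover $X$ of $K$ is CAT(0) for the equilateral metric \cite[Chapter~II.5]{BH99}, and hence simplicial. Apply case (i) of Theorem~\ref{general}, with $X_0$ the preimage of $K_0$. Finitely presented groups are of type $\FP_2(\Q)$, so $\pi_1(K)$ is incoherent. For the last statement, note that constant thickness $k$ gives $n_2=kn_1/3$.
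\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Each group acts properly and cocompactly on a simply connected, negatively curved triangle complex $X$ of constant thickness $k$. For the first family, $X$ is the development of the triangle of groups \cite[Chapter~II.12]{BH99}. Apply Theorem~\ref{general} with $X_0=X$ and $D=k$. For the third family we use case (i). For the first two we use case (ii), after passing to the type-preserving subgroup, with $\A$ a type of vertex whose links have the smallest girth. Finally, quasiconvex subgroups of hyperbolic groups are finitely presented, so an incoherent hyperbolic group is not locally quasiconvex.
\end{proof}

\end{document}
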